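\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\rc}{\mathrm{rc}}

\title[Equiprobable ordinal patterns]{Almost all ordinal patterns are determined by their random walk probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two permutations are called equiprobable if they occur with the same probability as the ordinal pattern of a random walk, whatever the distribution of its i.i.d.\ steps. Elizalde and Martinez gave a sufficient condition for this in terms of flips of blocks, and conjectured that it is also necessary.

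We prove the conjecture for all but a proportion $O(n^{-2}\log^{12}n)$ of the permutations of length $n$. More precisely, the proportion of permutations that are equiprobable with something other than themselves and their reverse-complement is $n^{-2+o(1)}$. We also obtain a necessary condition for equiprobability that is valid for every permutation. The full conjecture remains open.
\end{abstract}
\maketitle

\section{Introduction and main results}

Ordinal patterns are a standard tool in time series analysis and in the study of dynamical systems \cite{BP}. The \emph{pattern} of a sequence $Z_1,\dots,Z_n$ of distinct real numbers is the permutation $\pi\in S_n$ whose entries are in the same relative order. For i.i.d.\ data all patterns are equally likely. The next basic model is the random walk
\[
Z_1=0,\qquad Z_{i+1}=Z_i+X_i\quad(1\le i<n),
\]
whose steps $X_i$ are i.i.d.\ with density $f$. Here the probability $\PP_f(\pi)$ of the pattern $\pi$ depends on both $\pi$ and $f$, and exact values are known only in special cases \cite{BS,DM,Den}. It is therefore natural to ask which equalities among these probabilities hold for all $f$.

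\begin{definition}\label{def:eq}
Two permutations $\pi,\tau\in S_n$ are \emph{equiprobable}, written $\pi\approx\tau$, if $\PP_f(\pi)=\PP_f(\tau)$ for every density $f$.

Following \cite{EM}, we write $\pi\sim\tau$ if there is a fixed rearrangement of the $n-1$ steps such that a walk has pattern $\pi$ if and only if the rearranged walk has pattern $\tau$.
\end{definition}

Clearly $\pi\sim\tau$ implies $\pi\approx\tau$. For instance, reversing the order of the steps shows that $\pi\sim\pi^{\rc}$, where $\pi^{\rc}(i)=n+1-\pi(n+1-i)$ is the reverse-complement. Elizalde and Martinez \cite{EM} (see also \cite{Mar}) described the relation $\sim$ completely: it is generated by reverse-complement and by flips of bordered cylindrical blocks. We will not need the definition of these flips. They conjectured that there are no further equalities.

\begin{conjecture}[\cite{EM}]\label{conj}
If $\pi\approx\tau$, then $\pi\sim\tau$.
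\end{conjecture}

The closest work on this direction that we know of is by Denoncourt \cite{Den}. Let $w_j$ be the number of steps of $\pi$ that pass between the values $j$ and $j+1$. He proved that $\PP_f(\pi)=2^{1-n}/\prod_jw_j$ for the symmetric Laplace density, so that $\prod_j w_j$ is an invariant of $\approx$. Since $w_j<n$, this product takes only $e^{O(n)}$ values, far too few to separate patterns.

The purpose of this paper is to prove Conjecture \ref{conj} for almost every $\pi$, with no restriction on $\tau$. Our main result reads as follows.

\begin{theorem}\label{T:1}
Let $e_n$ be the proportion of $\pi\in S_n$ such that $\pi\approx\tau$ for some $\tau\notin\{\pi,\pi^{\rc}\}$. Then
\[
\frac{1-o(1)}{n^2}\le e_n=O\!\left(\frac{\log^{12}n}{n^2}\right).
\]
In particular, for all but a proportion $O(n^{-2}\log^{12}n)$ of the permutations $\pi\in S_n$, Conjecture \ref{conj} holds for $\pi$ and every $\tau$.
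\end{theorem}

\begin{corollary}\label{C:1}
The number of classes of $\approx$ in $S_n$ is $\bigl(\tfrac12+O(n^{-2}\log^{12}n)\bigr)\,n!$. For each $n$ there is a single density $f$ under which the probabilities $\PP_f(\pi)$ take this many different values.
\end{corollary}

One ingredient of the proof applies to all permutations and refines the invariant $\prod_jw_j$.

\begin{theorem}\label{T:2}
For $\pi\in S_n$ put $d_j=\pi^{-1}(j+1)-\pi^{-1}(j)$. The multiset of pairs
\[
\{(d_j,w_j):1\le j<n\}
\]
is the same for equiprobable permutations.
\end{theorem}

The main obstacle is cancellation. The steps that produce $\pi$ form a simplicial cone, but the probabilities only see the sum of its $(n-1)!$ images under permutations of the coordinates. Facets of different images can cancel in this sum; see Example \ref{Eg:2}. We isolate codimension two faces that cannot cancel, and show that for most $\pi$ they determine everything. A model for this strategy is the work of Billera, Thomas and van Willigenburg \cite{BTvW}, who compare two ribbons, up to reversals, through the coefficients of their Schur functions indexed by partitions with few parts. None of their results is used here.

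Section \ref{S:2} sets up notation. In Section \ref{S:3} we prove Theorem \ref{T:2} and a test for pairs of facets. Section \ref{S:4} gives a combinatorial criterion which forces the class of $\pi$ to be $\{\pi,\pi^{\rc}\}$. Section \ref{S:5} verifies it for random permutations and completes the proof of Theorem \ref{T:1}. Section \ref{S:6} discusses what remains open.

\section{Background and preliminaries}\label{S:2}

We write $[n]=\{1,\dots,n\}$. For $x\in\R^{n-1}$ and $T\subseteq[n-1]$ put $x(T)=\sum_{i\in T}x_i$. Let $\HH$ be the arrangement of all hyperplanes $x(T)=0$ with $T\neq\varnothing$. A point is \emph{generic} if it lies on none of them.

\subsection{Chords and levels}
Fix $\pi\in S_n$ and put $p_j=\pi^{-1}(j)$. The \emph{chords} of $\pi$ are the pairs
\[
I_j=\{p_j,p_{j+1}\},\qquad 1\le j<n.
\]
They are the edges of a Hamiltonian path on $[n]$, whose \emph{ends} are $p_1$ and $p_n$. A pair $I=\{a,b\}$ with $a<b$ has \emph{length} $|I|=b-a$, \emph{centre} $(a+b)/2$ and \emph{support} $\{a,\dots,b-1\}$. Thus $|I_j|=|d_j|$.

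Two pairs \emph{cross} if they can be written as $\{a,b\}$ and $\{a',b'\}$ with $a<a'<b<b'$. Equivalently, their supports meet and neither contains the other.

The \emph{level count} of $I_j$ is the number $w_j\geq1$ of indices $i$ such that exactly one of $\pi(i),\pi(i+1)$ is at most $j$. Note that $w_1\le2$ and $w_{n-1}\le2$.

\begin{example}\label{Eg:1}
For $\pi=1432$ the pairs $(d_j,w_j)$ are $(3,1),(-1,2),(-1,2)$, and for $\tau=2143$ they are $(-1,2),(3,1),(-1,2)$. This agrees with Theorem \ref{T:2}, since $\pi\sim\tau$ by exchanging the first two steps. The permutation $3142$ has chords $\{2,4\},\{1,4\},\{1,3\}$, of which the first and the last cross.
\end{example}

\subsection{Symmetrized cones}
For steps $x\in\R^{n-1}$ let $Z_i=x_1+\dots+x_{i-1}$, and define the gaps
\[
\ell_j(x)=Z_{p_{j+1}}-Z_{p_j}=\varepsilon_j\,x(T_j),
\]
where $T_j$ is the support of $I_j$ and $\varepsilon_j$ is the sign of $d_j$. The coefficients of $\ell_j$ add up to $d_j$. The walk has pattern $\pi$ exactly when all gaps are positive. Put
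\[
K_\pi=\{x:\ell_j(x)\ge0\text{ for all }j\}.
\]
Each $x_i$ is, up to sign, the sum of the gaps that the $i$th step passes through. Hence $\ell_1,\dots,\ell_{n-1}$ is a basis of the lattice of integral linear forms, and
\begin{equation}\label{E:norm}
\|x\|_1=\sum_jw_j\,\ell_j(x)\qquad\text{for }x\in K_\pi .
\end{equation}
These facts are also in \cite{EM,Den}.

Write $[K]$ for the indicator function of a set $K$. Let $S_{n-1}$ permute the coordinates, and define
\[
N_\pi=\sum_{\sigma\in S_{n-1}}[\sigma K_\pi].
\]
Counting rearrangements of fixed steps in this way is the classical device of Sparre Andersen \cite{SA}.

\begin{lemma}\label{lem:N}
We have $\pi\approx\tau$ if and only if $N_\pi(x)=N_\tau(x)$ for every generic $x$.
\end{lemma}

\begin{proof}
By symmetry, $(n-1)!\,\PP_f(\pi)=\int N_\pi(x)\prod_if(x_i)\,dx$, which gives one direction.

Conversely, suppose $\pi\approx\tau$ and take densities $f_1,\dots,f_{n-1}$. For the mixture $f=\sum_i\lambda_if_i$, the difference $\PP_f(\pi)-\PP_f(\tau)$ is a homogeneous polynomial in $\lambda$. It vanishes on the simplex, hence identically. Its coefficient of $\lambda_1\cdots\lambda_{n-1}$ is $\int(N_\pi-N_\tau)(x)\prod_if_i(x_i)\,dx$. Both $N_\pi$ and $N_\tau$ are constant near a generic point, so it remains to choose the $f_i$ uniform on small intervals.
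\end{proof}

\begin{example}\label{Eg:2}
Consider steps $u,u'>0$ and $-d<0$. In the order $(u,-d,u')$ they give $1324$ when $u>d$ and $u'>d$, and they give $1423$ when $u>d>u'$. In the order $(u',u,-d)$ they give $1243$ when $u>d$. Therefore
\[
\PP_f(1324)+\PP_f(1423)=\PP_f(1243)\qquad\text{for all }f.
\]
The two facets on $u'=d$ have cancelled. In particular, the functions $N_\pi$ of inequivalent patterns need not be linearly independent modulo non-generic points.
\end{example}

\section{Invariants under equiprobability}\label{S:3}

\subsection{Proof of Theorem \ref{T:2}}
We use two standard facts on polyhedra; see \cite[Sections 2 and 3]{BPom}.
\begin{itemize}
\item The map $[K]\mapsto[K^*]$, where $K^*$ is the dual cone, extends linearly to the span of the indicator functions of closed polyhedral cones.
\item (Lawrence, Khovanskii--Pukhlikov.) There is a linear map from the span of the indicator functions of rational polyhedra to $\mathbb Q(z_1,\dots,z_{n-1})$ with the following properties. It sends a polyhedron containing a line to $0$, and a cone generated by a subset $\{u_j\}$ of a lattice basis to $\prod_j(1-z^{u_j})^{-1}$.
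\end{itemize}
Let $\Theta$ be the composition of these two maps. The dual of a lower-dimensional cone contains a line, so $\Theta$ vanishes on such cones. For a subset $\{u_j\}$ of a basis of integral linear forms, $\Theta$ sends the cone $\{u_j\ge0\text{ for all }j\}$ to $\prod_j(1-z^{u_j})^{-1}$.

\begin{proof}[Proof of Theorem \ref{T:2}]
Let $\pi\approx\tau$ and fix $x\in\Z^{n-1}$. For a cone $K$, let $K_x$ be its tangent cone at $x$, which is empty if $x\notin K$. Put
\[
F_x=\sum_\sigma[(\sigma K_\pi)_x]-\sum_\sigma[(\sigma K_\tau)_x].
\]
If $v$ is generic and $\eta>0$ is small, then $x+\eta v$ is generic and $F_x(v)=(N_\pi-N_\tau)(x+\eta v)=0$ by Lemma \ref{lem:N}. Moreover $F_x$ is constant on each face of $\HH$. It is therefore a linear combination of indicator functions of lower-dimensional closed rational cones, and $\Theta(F_x)=0$.

Now set every $z_i$ equal to $t$. This is allowed, because $z^{\ell_j}$ becomes $t^{d_j}$ and $d_j\ne0$. We find that
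\[
\sum_{\sigma:\ \sigma x\in K_\pi}\ \prod_{j:\ \ell_j(\sigma x)=0}\frac1{1-t^{d_j}}
\]
does not change when $\pi$ is replaced by $\tau$. Multiply by $q^{\|x\|_1}$, sum over $x\in\Z^{n-1}$, and divide by $(n-1)!$. The gaps of the lattice points of $K_\pi$ range independently over the nonnegative integers. By \eqref{E:norm}, the result is
\[
\prod_j\left(\frac1{1-t^{d_j}}+\frac{q^{w_j}}{1-q^{w_j}}\right)
=\prod_j\frac{1-t^{d_j}q^{w_j}}{(1-t^{d_j})(1-q^{w_j})}\ \in\ \mathbb Q(t)[[q]].
\]
Divide this series by its value at $q=0$ and take the logarithm. For $d\neq0$, the coefficient of $t^dq^w$ is
\[
-\sum_{k\mid\gcd(d,w)}\frac1k\,\mu(d/k,w/k),
\]
where $\mu(d,w)$ is the number of $j$ with $(d_j,w_j)=(d,w)$. These coefficients determine $\mu$ by induction on $w$.
\end{proof}

\subsection{A test for crossing chords}
An \emph{isometry} will mean a map $i\mapsto r\pm i$ of $\Z$, extended to $\R$ when we speak of centres.

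\begin{lemma}\label{lem:pair}
Let $\pi\approx\tau$, and let $I,J$ be crossing chords of $\pi$. Then there is an isometry $g$ such that
\begin{enumerate}
\item $gI$ and $gJ$ are chords of $\tau$, or
\item $g$ is not the identity, and $gI$ and $gJ$ are chords of $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (2) fails. Then $\{I,J\}$ is the only pair of chords of $\pi$ that is congruent to $\{I,J\}$. Write $I=I_j$ and $J=I_k$, and let
\[
V=\{x:x(T_j)=x(T_k)=0\}.
\]
The sets $T_j\setminus T_k$, $T_j\cap T_k$ and $T_k\setminus T_j$ are nonempty. If $\alpha[T_j]+\beta[T_k]$ takes only the values $0$ and $1$, then $\alpha,\beta,\alpha+\beta\in\{0,1\}$. Hence $x(T_j)=0$ and $x(T_k)=0$ are the only hyperplanes of $\HH$ that contain $V$.

The points of $V$ where all other gaps $\ell_i$ are positive form a nonempty open subset of $V$. Choose such a point $y$ lying on no further hyperplane of $\HH$. Pick $a\in T_j\setminus T_k$ and $b\in T_k\setminus T_j$, and let $\mathbf e_a,\mathbf e_b$ be the corresponding unit vectors. For small $\eta>0$ define
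\[
\Delta F=\sum_{s,s'\in\{\pm1\}}ss'\,F\bigl(y+\eta(s\mathbf e_a+s'\mathbf e_b)\bigr).
\]
The four points are generic, so $\Delta N_\pi=\Delta N_\tau$ by Lemma \ref{lem:N}.

Let $\rho\in\{\pi,\tau\}$ and $\sigma\in S_{n-1}$. The cone $\sigma K_\rho$ is defined by inequalities $\pm x(\sigma T)\ge0$, where $T$ runs over the supports of the chords of $\rho$. Unless both $T_j$ and $T_k$ occur among the sets $\sigma T$, its indicator function at our four points is independent of $s$ or of $s'$, and $\Delta[\sigma K_\rho]=0$.

Suppose that both occur. The two corresponding chords of $\rho$ have supports whose intersection and two differences have the same sizes as for $T_j,T_k$. They therefore cross and form a pair congruent to $\{I,J\}$. In this case $\Delta[\sigma K_\rho]$ equals the product of their two signs if the remaining inequalities hold at $y$, and is $0$ otherwise.

For $\rho=\pi$ the pair must be $\{I,J\}$. So every nonzero term of $\Delta N_\pi$ equals $\varepsilon_j\varepsilon_k$, and the term $\sigma=\mathrm{id}$ is nonzero. Thus $\Delta N_\tau=\Delta N_\pi\ne0$. It follows that $\tau$ has a pair of chords congruent to $\{I,J\}$, which is (1).
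\end{proof}

\section{When the chords are rigid}\label{S:4}

Throughout this section $m$ and $L$ are positive integers. We recover the chords of a suitable $\pi$ in three steps:
\begin{itemize}
\item two families of chords with unique lengths fix a common coordinate system;
\item Lemma \ref{lem:pair} then locates every chord that is crossed often enough;
\item the few remaining chords are forced by degrees and by Theorem \ref{T:2}.
\end{itemize}

\subsection{Main result of Section \ref{S:4}}
For $a,b\in[n]$ let $\|a-b\|=\min(|a-b|,n-|a-b|)$ be their distance on the circle $\Z/n\Z$. A pair $\{a,b\}$ is \emph{short} if $\|a-b\|\le L$, and \emph{long} otherwise. It is \emph{medium} if $0.4n\le|a-b|\le0.6n$. All three properties depend only on the length.

Among the chords $\{a,b\}$ of $\pi$, with $a<b$, whose length is shared by no other chord of $\pi$, let
\begin{align*}
\A&\text{ consist of those with } a\le0.1n\text{ and }0.65n<b<0.7n,\\
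\B&\text{ consist of those with } 0.3n<a<0.35n\text{ and }b>0.9n.
\end{align*}
The \emph{pieces} of $\pi$ are its short chords and the two singletons $\{p_1\}$, $\{p_n\}$. Two distinct pieces are \emph{linked} if a point $a$ of one and a point $b$ of the other satisfy $\|a-b\|\le L$.

\begin{definition}\label{def:rigid}
We call $\pi$ \emph{$(m,L)$-rigid} if the following hold.
\begin{itemize}
\item[(R1)] At most $m$ chords have any given length.
\item[(R2)] For each isometry $g\neq\mathrm{id}$, there are at most $m$ chords $I$ such that $gI$ is a chord.
\item[(R3)] Each of $\A$ and $\B$ has more than $4m^2$ elements.
\item[(R4)] Each long chord crosses more than $4m^2$ medium chords.
\item[(R5)] At most one pair of pieces is linked, and each of the points $1$ and $n$ lies on a long chord.
\item[(R6)] If $\{p_1\}$ or $\{p_n\}$ is linked to a piece not containing it, then no long chord sharing a point with a short chord has the same length as a chord of level count at most $2$.
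\end{itemize}
\end{definition}

\begin{theorem}\label{thm:rigid}
If $\pi$ is $(m,L)$-rigid and $\tau\approx\pi$, then $\tau\in\{\pi,\pi^{\rc}\}$.
\end{theorem}

For the rest of this section $\pi$ and $\tau$ are as in Theorem \ref{thm:rigid}. By Theorem \ref{T:2}, their chords have the same multiset of lengths.

\subsection{Proof of Theorem \ref{thm:rigid}: Part I}

\begin{lemma}\label{lem:align}
There is an isometry $h$ such that $hI$ is a chord of $\tau$ for all $I\in\A\cup\B$.
\end{lemma}

\begin{proof}
For $I\in\A\cup\B$, let $I'$ be the unique chord of $\tau$ of length $|I|$. Take $A\in\A$ and $B\in\B$, with centres $a$ and $b$, and let $a',b'$ be the centres of $A',B'$. The chords $A$ and $B$ cross, and $a<0.4n$, $b>0.6n$.

Alternative (2) of Lemma \ref{lem:pair} is impossible for $A$ and $B$. Indeed, $g$ would fix both chords, hence two distinct centres. So (1) holds, and
\begin{equation}\label{E:dist}
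|b'-a'|=b-a .
\end{equation}

Chords with a common centre are fixed by one reflection. By (R2) and (R3), each of $\A$ and $\B$ therefore contains two chords with different centres. Let $a_1<a_2$ be two such centres in $\A$. For every $B\in\B$, equation \eqref{E:dist} gives
\[
|b'-a_1'|-|b'-a_2'|=a_2-a_1,
\]
whence $|a_1'-a_2'|\ge a_2-a_1$. If this inequality were strict, every $b'$ would lie between $a_1'$ and $a_2'$. Then $2b-a_1-a_2=|a_1'-a_2'|$ for all $B\in\B$, although $b$ takes at least two values. Hence $|a_1'-a_2'|=a_2-a_1$.

Let $h$ be the isometry of $\R$ with $ha_1=a_1'$ and $ha_2=a_2'$. A point of $\R$ is determined by its distances from two distinct points. So \eqref{E:dist} gives first $hb=b'$ for all $B\in\B$, and then $ha=a'$ for all $A\in\A$. As lengths also agree, $hI=I'$ for all $I\in\A\cup\B$. In particular $h$ preserves $\Z$.
\end{proof}

Let $P$ be the set of chords of $\pi$, and let $Q$ be the image under $h^{-1}$ of the set of chords of $\tau$. Then $Q$ is a Hamiltonian path on a set of $n$ consecutive integers, and it contains $\A\cup\B$. Lemma \ref{lem:pair} remains true with ``chords of $\tau$'' replaced by ``members of $Q$''. Our goal is to show that $Q=P$.

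\subsection{Proof of Theorem \ref{thm:rigid}: Part II}

\begin{lemma}\label{lem:spread}
Let $\C\subseteq P$. Suppose that every member of $Q$ having the same length as a member of $\C$ belongs to $P$. If $I\in P$ crosses more than $4m^2$ members of $\C$, then $I\in Q$.
\end{lemma}

\begin{proof}
Suppose that $I\notin Q$. For each $J\in\C$ crossing $I$, let $g_J$ be an isometry given by Lemma \ref{lem:pair}. In both alternatives we have $g_J\ne\mathrm{id}$, $g_JJ\in P$ and $g_JI\in P\cup Q$.

By (R1), at most $2m$ members of $P\cup Q$ have length $|I|$, and two isometries take $I$ to each of them. So there are at most $4m$ possibilities for $g_J$. By (R2), each arises for at most $m$ chords $J$. Hence $I$ crosses at most $4m^2$ members of $\C$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:long}
The paths $P$ and $Q$ have the same long chords and the same vertex set $[n]$.
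\end{proposition}

\begin{proof}
Let $\{i,k\}\in P$ be medium, with $i<k$. If $i\le0.3n$, then $0.4n<k\le0.9n$, so this chord crosses all of $\B$. If $i>0.3n$, then $i\le0.6n$ and $k>0.7n$, so it crosses all of $\A$. By (R3) and Lemma \ref{lem:spread} with $\C=\A\cup\B$, it lies in $Q$. Since the multisets of lengths agree, $P$ and $Q$ have the same medium chords.

We may now apply Lemma \ref{lem:spread} with $\C$ the set of medium chords. By (R4), every long chord of $P$ lies in $Q$. Comparing lengths again, $P$ and $Q$ have the same long chords. Finally, (R5) shows that $1$ and $n$ are vertices of $Q$, so its vertex set is $[n]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rigid}: Part III}

\begin{lemma}\label{lem:ends}
The paths $P$ and $Q$ have the same ends.
\end{lemma}

\begin{proof}
Otherwise there is an end $z$ of $P$ that is not an end of $Q$, and an end $y$ of $Q$ that is not an end of $P$.

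Some chord $\{z,z'\}\in Q$ is not in $P$, and it is short by Proposition \ref{prop:long}. The point $z'$ lies on at most one long chord, so it belongs to a piece of $\pi$. This piece does not contain $z$, because $\{z,z'\}\notin P$. Thus $\{z\}$ is linked to a piece not containing it. By (R5), no other pair of pieces is linked.

The point $y$ lies on two chords of $P$ and on only one of $Q$, so one of its chords in $P$ is short. The other one, say $J$, is long, since two short chords through $y$ would be linked. Then $J\in Q$, and $J$ corresponds to the first or the last chord of $\tau$, whose level count is at most $2$. By Theorem \ref{T:2}, $\pi$ has a chord of length $|J|$ and level count at most $2$. This contradicts (R6).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
By Proposition \ref{prop:long} and Lemma \ref{lem:ends}, each point lies on equally many short chords in $P$ and in $Q$. A short chord of $Q$ thus joins two points lying on short chords of $P$, and these chords of $P$ are equal or linked. Consequently, a short chord of $P$ that is linked to no other short chord belongs to $Q$.

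By (R5), at most two chords of $P$ remain. If they share a point, the degrees force both to lie in $Q$. Otherwise they cover four points $a<b<c<d$, on which $Q$ induces a perfect matching with the same multiset of lengths. The three perfect matchings have lengths
\[
\{b-a,\,d-c\},\qquad\{c-a,\,d-b\},\qquad\{d-a,\,c-b\}.
\]
The first multiset has a smaller sum than the second, and only the third contains $d-a$. So they are distinct, and $Q=P$.

It follows that $h$ preserves $[n]$, so it is the identity or $i\mapsto n+1-i$. A path can be read in two directions. Hence $\tau^{-1}(j)$ is given, for all $j$, by one of
\[
p_j,\qquad n+1-p_{n+1-j},\qquad p_{n+1-j},\qquad n+1-p_j .
\]
The last two options change the sign of $\sum_jd_j=p_n-p_1\ne0$, which is impossible by Theorem \ref{T:2}. The first two give $\pi$ and $\pi^{\rc}$.
\end{proof}

\section{When the pattern is random}\label{S:5}

In this section $n$ is large, $\pi$ is uniformly distributed in $S_n$, and
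\[
r=\lceil\log n\rceil,\qquad m=4r,\qquad L=300m^2 .
\]

\subsection{Main result of Section \ref{S:5}}

\begin{proposition}\label{prop:random}
The permutation $\pi$ is $(m,L)$-rigid with probability $1-O(L^6/n^2)$.
\end{proposition}

We first deduce the results of the introduction.

\begin{proof}[Proof of Theorem \ref{T:1}]
The upper bound follows from Theorem \ref{thm:rigid} and Proposition \ref{prop:random}. The last assertion follows since $\pi\sim\pi^{\rc}$.

For the lower bound we use one of the flips of \cite{EM}. Suppose that $\pi(n),\pi(1),\pi(2)$ equal $a,a+1,a+2$ for some $a$, and let $\tau=\pi(2)\cdots\pi(n)\pi(1)$. Moving the first step of a walk to the end produces a translate of the sequence $Z_2,\dots,Z_n,Z_n+x_1$. The conditions $Z_n<Z_1<Z_2$ and $Z_n<Z_n+x_1<Z_2$ are equivalent, so $\pi\sim\tau$. Here $\tau\neq\pi$, and $\tau=\pi^{\rc}$ forces $a+2=n+1-a$. Hence $e_n\,n!\ge(n-3)\,(n-3)!$.
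\end{proof}

\begin{proof}[Proof of Corollary \ref{C:1}]
At most $2^{n/2}\lfloor n/2\rfloor!$ permutations satisfy $\pi=\pi^{\rc}$. So, by Theorem \ref{T:1}, all but a proportion $O(n^{-2}\log^{12}n)$ of $S_n$ lies in classes of size two. This gives the count.

For each pair $\pi\not\approx\tau$ choose a density that separates it, and let $f$ be a mixture of these finitely many densities. Each difference $\PP_f(\pi)-\PP_f(\tau)$ is a polynomial in the weights that is nonzero at some vertex of the simplex. Generic weights therefore separate all the pairs.
\end{proof}

To prove Proposition \ref{prop:random}, close the path $p_1,\dots,p_n$ through an extra vertex $0$. This gives a uniformly random directed Hamiltonian cycle on $\{0,1,\dots,n\}$. If $k$ given edges form $c$ vertex-disjoint paths, they lie on $2^c(n-k)!$ of the $n!$ cycles. Hence, for any $k\le n/2$ distinct edges,
\begin{equation}\label{E:edges}
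\PP(\text{all $k$ edges lie on the cycle})\le\frac{2^k(n-k)!}{n!}\le\Bigl(\frac4n\Bigr)^k .
\end{equation}
A single edge lies on the cycle with probability exactly $2/n$.

\subsection{Proof of Proposition \ref{prop:random}: Part I}

\begin{lemma}\label{lem:R14}
Conditions {\rm(R1)--(R4)} hold with probability $1-n^{-\omega(1)}$.
\end{lemma}

\begin{proof}
(R1). There are fewer than $n$ pairs of each length. By \eqref{E:edges}, the failure probability is at most $n\binom nm(4/n)^m\le n4^m/m!=n^{-\omega(1)}$.

\smallskip
(R2). Fewer than $4n$ isometries take a point of $[n]$ into $[n]$. Fix one of them, $g\ne\mathrm{id}$. It fixes at most $n/2$ pairs in $[n]$, so it fixes $r$ or more chords with probability at most $4^r/r!$.

Suppose that more than $3r$ chords $I$ are mapped to chords $gI\neq I$. We can then greedily choose $r$ of them for which the $2r$ chords $I,gI$ are distinct. This has probability at most
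\[
\frac{(n^2/2)^r}{r!}\Bigl(\frac4n\Bigr)^{2r}=\frac{8^r}{r!}.
\]
So (R2) fails with probability at most $4n(4^r+8^r)/r!=n^{-\omega(1)}$.

\smallskip
(R3). There are $(0.005+o(1))n^2$ pairs in the range that defines $\A$. Each has length greater than $0.55n$, and so shares its length with fewer than $0.45n$ other pairs. It belongs to $\A$ with probability at least
\[
\frac2n-0.45n\cdot\frac4{n(n-1)}\ge\frac{0.1}n .
\]
Thus $\mathbb E|\A|=\Omega(n)$. Exchanging two entries of $p_1,\dots,p_n$ removes at most four chords and adds at most four, so it changes $|\A|$ by at most $8$. The martingale that exposes $p_1,p_2,\dots$ in turn therefore has differences at most $8$. By Azuma's inequality (see \cite{McD}), $|\A|\ge\frac12\mathbb E|\A|$ with probability $1-e^{-\Omega(n)}$. The same argument applies to $\B$.

\smallskip
(R4). For $i\in\Z/n\Z$ define the arcs
\[
W_i=\{i+1,\dots,i+L\},\qquad W_i'=\{i+k:0.55n\le k\le0.59n\}.
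\]
Every pair with one point in each arc is medium. A long chord cuts the other points of the circle into two arcs. The smaller one is $\{i+1,\dots,i+s\}$ for some $i$ and some $s$ with $L\le s\le n/2-1$. So the chord crosses every pair joining $W_i$ to $W_i'$. It suffices to show that, for every $i$, more than $4m^2$ chords join these two arcs.

Expose the successors on the cycle of the points of $W_i$, one at a time. After $k$ exposures the next successor is uniform on $n-k$ vertices, namely those that are not yet successors and do not close a shorter cycle. It lies in $W_i'$ with conditional probability at least $(|W_i'|-L)/n\ge0.03$. The number of chords joining $W_i$ to $W_i'$ thus dominates a binomial variable of mean $0.03L=9m^2$. By Chernoff's bound it is at most $4m^2$ with probability at most $e^{-9m^2/8}$. A union bound over $i$ finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:random}: Part II}

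\begin{lemma}\label{lem:R56}
Conditions {\rm(R5)} and {\rm(R6)} hold with probability $1-O(L^6/n^2)$.
\end{lemma}

\begin{proof}
(R5). Identify a singleton piece $\{z\}$ with the edge $\{0,z\}$. There are $O(nL)$ possible pieces, and each can be linked to $O(L^2)$ others. Two linked pairs involve either three or four pieces. By \eqref{E:edges}, they occur with probability
\[
O\!\left(\frac{nL^5}{n^3}+\frac{(nL^3)^2}{n^4}\right)=O\!\left(\frac{L^6}{n^2}\right).
\]
If the point $1$ or $n$ lies on no long chord, then it belongs to two pieces. This has probability $O(L^2/n^2)$.

\smallskip
(R6). If $w_j\le2$, then $\{p_1,\dots,p_j\}$ is an arc of the circle, an event of probability $n/\binom nj$. The sum of these probabilities over $3\le j\le n-3$ is $O(n^{-2})$, so we may assume that $w_j>2$ in this range.

Suppose that (R5) holds and (R6) fails. The only linked pair then consists of an end and a piece not containing it, so $I_1$ and $I_{n-1}$ are long. In particular $\{p_1,p_2\}$ and $\{p_{n-1},p_n\}$ are not arcs, and only $I_1$ and $I_{n-1}$ have level count at most $2$. By symmetry, at the cost of a factor two, we may assume that the chord of level count at most $2$ violating (R6) is $I_1$.

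Define the events
\begin{align*}
E_0&:\ \|p_1-p_n\|\le L,\\
E_i&:\ I_i\text{ is short and }\min(\|p_i-p_1\|,\|p_i-p_n\|)\le2L &&(2\le i\le n-2),\\
F_k&:\ I_k\text{ is short} &&(2\le k\le n-2).
\end{align*}
Then there are $i$ and $k$ such that $E_i\cap F_k$ holds and
\begin{equation}\label{E:len}
|p_2-p_1|\in\{|I_{k-1}|,|I_{k+1}|\}.
\end{equation}

Consider a fixed forest with $s\le3$ edges on the set of indices. The probability that $\|p_a-p_b\|\le2L$ for all its edges $ab$ is $O((L/n)^s)$. Hence $\PP(E_2)=O(L^2/n^2)$, and for each fixed $k$,
\[
\sum_i\PP(E_i\cap F_k)=O\!\left(\frac{L^2}{n^2}+n\cdot\frac{L^3}{n^3}\right)=O\!\left(\frac{L^3}{n^2}\right).
\]
This disposes of the cases $i=2$ and $k\le3$.

Now let $i\neq2$ and $k\ge4$. The event $E_i\cap F_k$ and the right-hand side of \eqref{E:len} depend on at most eight entries of $p_1,\dots,p_n$, which include $p_1$ but not $p_2$. Given these entries, \eqref{E:len} has probability at most $4/(n-8)$. Summing over $i$ and $k$ gives $O(L^3/n^2)$ once more.
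\end{proof}

Lemmas \ref{lem:R14} and \ref{lem:R56} together prove Proposition \ref{prop:random}.

\section{Final remarks}\label{S:6}

We have shown that a typical pattern shares its probabilities only with its reverse-complement, and we have determined the proportion of exceptions up to a power of $\log n$. We have not proved Conjecture \ref{conj} in full. For a permutation that fails Definition \ref{def:rigid}, we obtain only the necessary conditions in Theorem \ref{T:2} and Lemma \ref{lem:pair}.

The permutations farthest from our criterion are those whose chords all have bounded length. For them, pairs of crossing chords carry only local information, and one would like to test a long chain of chords at once. The proof of Lemma \ref{lem:pair} does not extend directly. The intersection of three of the relevant hyperplanes may lie in further hyperplanes of $\HH$, and then cancellations like the one in Example \ref{Eg:2} can occur.

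The proof of Theorem \ref{T:2} provides an invariant at every lattice point $x$, and we used only the sum of these invariants weighted by $q^{\|x\|_1}$. It would be interesting to know whether the individual terms recover the order of the pairs $(d_j,w_j)$ up to flips. Since the sequence $d_1,\dots,d_{n-1}$ determines $\pi$, this would settle the conjecture.

\end{document}
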